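\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ds}{d^{\ast}}
\newcommand{\Th}{\vartheta}
\DeclareMathOperator{\dub}{dub}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Cost of Bounded Curvature in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A robot moves forward in $\R^n$ with turning radius at least one.  Let
  $d+\dub_n(d)$ be the worst-case length of a shortest path between two of its
  configurations at Euclidean distance~$d$.  Kim and Cheong determined $\dub_2$.
  We determine $\dub_n$ for all $n\geq3$.  This function does not depend on~$n$.
  It decreases strictly from $\dub_n(0)=7\pi/3$ to $\dub_n(d_3)=2\pi$ and is
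  constant afterwards, where $\pi/3<d_3\leq\pi-2$; the planar threshold is
  $\ds\approx1.5874$.  For $0<d<d_3$ the worst case is a coplanar pair of
  configurations whose shortest path leaves their plane, and its length is given
  by an explicit system of two equations in elliptic integrals.  We have
  $\dub_n(d)<\dub_2(d)$ exactly for $0<d<\ds$, and, unlike in the plane, the worst
  case is always attained.
\end{abstract}

\section{Introduction}

A vehicle that cannot turn on the spot has to make detours.  Algorithms that plan a
route for such a vehicle often start from a polygonal route and replace its edges by
feasible curves, and their analysis needs a bound on the length of these detours.
For a car this is a question about the plane.  For a vehicle that flies or dives it
is a question about space, and this is the case we study here.

\paragraph{Robot model.}
A \emph{configuration} consists of a point of $\R^n$ and a unit vector, the direction
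of travel.  A \emph{path} is a curve parameterized by arc length whose unit tangent
is $1$-Lipschitz.  So the robot moves forward only, with curvature at most one.

\medskip

Let $\ell(\sigma,\sigma')$ be the length of a shortest path from $\sigma$
to~$\sigma'$.  The \emph{Dubins cost function} of $\R^n$ is
\[
  \dub_n(d)=\sup\{\ell(\sigma,\sigma')-d \mid
  \text{$\sigma,\sigma'$ configurations in $\R^n$ at Euclidean distance $d$}\}.
\]

In the plane, shortest paths consist of at most three circular arcs and
segments~\cite{dubins}.  Savla et al.~\cite{savla} proved $\dub_2\leq2.658\pi$ and
conjectured the bound $7\pi/3$.  Kim and Cheong~\cite{kc} confirmed this and found the
whole function: $\dub_2$ decreases from $\dub_2(0)=7\pi/3$, it exceeds $2\pi$ for
$d<\ds\approx1.5874$, and it equals $2\pi$ for $d\geq\ds$.  For $\sqrt2\leq d<\ds$ the
supremum is not attained.  Their proof compares the lengths of Dubins' six candidate
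paths.

No such list is available in space.  Sussmann~\cite{sussmann} showed that shortest
paths in $\R^3$ can also be \emph{helicoidal arcs}, whose torsion solves a nonlinear
differential equation, and Mittenhuber~\cite{mittenhuber} showed that dimensions
beyond three add nothing new.  The same curves appear when the maximal curvature is
minimized at fixed length (Moser~\cite{moser}) and on the boundary of the reachable
set (Bae et al.~\cite{bae}).  These results describe the shape of optimal paths, and
we are not aware of a sharp bound on their length.  The planar theorem does not
directly give one.  Most pairs of configurations are not coplanar, and a coplanar pair
may have a shorter connection outside its plane.

\paragraph{Results.}
We determine $\dub_n(d)$ for all $n\geq3$ and $d\geq0$ (Theorem~\ref{thm:main}).  In
particular, the bound $\ell\leq d+7\pi/3$ holds and is sharp in every dimension, and
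for $n\geq3$ the sharp bound $\ell\leq d+2\pi$ holds from a distance $d_3$ on, where
\[
  1.047<\pi/3<d_3\leq\pi-2<1.142 .
\]
For $0<d<d_3$, the worst-case length is the largest value of an explicit integral over
the solutions of two equations in two angles.  Solving these equations numerically
suggests $d_3\approx1.06$.  We do not certify this approximation, nor do we claim that
the solution is unique; neither is used in the proofs.

We also show that any two configurations at distance at most $d$ are joined by a path
of \emph{every} length $L\geq d+\dub_n(d)$.  (The lengths attainable in the plane were
studied by Chen et al.~\cite{chen}.)  Prescribing the length is in fact the key to the
proof, since it makes the problem convex in the Gram matrix of the boundary data.

Section~\ref{sec:prelim} collects the tools.  Section~\ref{sec:overall} derives the
theorem from lemmas that are proved in Sections~\ref{sec:lower} to~\ref{sec:explicit}.
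The longer computations are in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notations.}
We identify a path of length $L$ with its tangent, a $1$-Lipschitz map $T$ from
$[0,L]$ to the unit sphere.  A straight segment of the path is a \emph{pause} of~$T$.
The \emph{triple} of the path is
\[
  (u,v,x)=\Big(T(0),\,T(L),\,\int_0^LT\Big).
\]
A triple is \emph{planar} if it spans at most two dimensions, and \emph{collinear} if
it spans one.  It is \emph{$L$-feasible} if it is the triple of a path of length
exactly $L$ in some Euclidean space containing it.  This depends only on its Gram
matrix.  It is \emph{strictly} $L$-feasible if $T$ can be chosen with Lipschitz
constant less than one.  By scaling,
\begin{equation}
  \label{eq:scale}
  \text{if $(u,v,kx)$ is $kL$-feasible for some $0<k<1$, then $(u,v,x)$ is strictly
  $L$-feasible.}
\end{equation}
For $0\leq\alpha\leq\pi/2$ and $a>0$, the \emph{symmetric triple} $\Sigma(\alpha,a)$
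has $\angle(u,v)=2\alpha$ and $x=a(u+v)$, so that $|x|=2a\cos\alpha$.  Finally, let
\[
  M(d)=\max\{7\pi/3,\ d+2\pi\}.
\]

\paragraph{Collinear triples.}
These are handled by planar paths.
\begin{lemma}
  \label{lem:collinear}
  A collinear triple is $L$-feasible for $L\geq M(|x|)$, and strictly so for
  $L>M(|x|)$.
\end{lemma}
\begin{proof}
  If $T$ takes two opposite values, equal pauses at these values lengthen the path
  without changing its triple.  By this and~\eqref{eq:scale}, it suffices to find one
  such path of length at most $M(|x|)$.  For $v=u$, take a full circle with a pause of
  length $|x|$ at $u$ or at~$-u$.

  For $v=-u$, take planar arcs of lengths $s$, $s+\pi+t$, $t$ that turn left, right,
  left, where $s,t\in[0,\pi/2]$ and $\cos s+\cos t=1$.  The displacement is
  $2(\sin s-\sin t)u$, which covers $|x|\leq2$.  The length is
  $\pi+2(s+t)\leq7\pi/3$, by concavity of the cosine.  For $|x|=2$ the length is
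  $2\pi$, and for $|x|>2$ we add a pause of length $|x|-2$.
\end{proof}

\paragraph{Mixing paths.}
We use orthogonal sums, a standard device in distance geometry.  If $T^0$ and $T^1$
are paths of length $L$ and $0\leq s\leq1$, then so is their \emph{mixture}
$(\sqrt{1-s}\,T^0,\sqrt s\,T^1)$.  The Gram matrix of its triple is the corresponding
convex combination of the two Gram matrices.
\begin{lemma}
  \label{lem:mix}
  \textup{(a)} If all planar triples with $|x|=d$ are $L$-feasible, then all triples
  with $|x|=d$ are.\\
  \textup{(b)} For $L\geq7\pi/3$, all triples with $x=0$ are $L$-feasible.\\
  \textup{(c)} For $L\geq7\pi/3$, if $\Sigma(\alpha_0,a)$ is $L$-feasible, then so is
  $\Sigma(\alpha,a)$ for $\alpha_0\leq\alpha\leq\pi/2$.
\end{lemma}
\begin{proof}
  Rotating $v$ about $x\neq0$ changes only the entry $u\cdot v$ of the Gram matrix,
  and both extreme values occur at planar triples.  This gives~(a).  By
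  Lemma~\ref{lem:collinear} there is a path for $(u,-u,0)$.  Mix it with a path for
  $(u,u,0)$ to get~(b), and with a path for $\Sigma(\alpha_0,a)$ to get~(c).
\end{proof}

\paragraph{Extremals.}
A path $T$ is an \emph{extremal} if there are a vector $p$ and a number $h$, not both
zero, and a $C^1$ vector function $q$ such that
\begin{equation}
  \label{eq:extremal}
  \lambda:=h-p\cdot T=|q|,\qquad q=\lambda T'\ \text{ a.e.},\qquad q'=-p-\mu T,
  \qquad\text{where }\mu:=2\lambda-h .
\end{equation}
Note that $q\perp T$.  We write $c=p\cdot T$, and normalize $|p|=1$ unless $p=0$.

The next lemma is Pontryagin's maximum principle~\cite{pmp} for the system
$T'=\kappa\Omega T$, $X'=T$, $\kappa'=0$ with cost~$\kappa$, where the control $\Omega$
is a skew matrix of operator norm at most one.  The Hamiltonian has the value~$h$, and
its sign is the transversality condition for the final time.  See~\cite{sussmann,moser}
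for the same equations.
\begin{lemma}
  \label{lem:pmp}
  Among the paths in $\R^N$ with a given triple and with length in $[L_1,L_2]$, let $T$
  have the least Lipschitz constant~$\kappa$, and assume $\kappa>0$.  Then
  $t\mapsto T(t/\kappa)$ is an extremal.  If the length of $T$ is less than $L_2$, we
  can take $h\leq0$.
\end{lemma}

The classification of extremals is also known~\cite{sussmann,moser}.  The appendix has
a short proof of the form we need.
\begin{lemma}
  \label{lem:types}
  The number $J=|q\wedge T\wedge p|$ is constant along an extremal, and one of the
  following holds.
  \begin{itemize}
  \item[\textup{(H)}] $J>0$.  Then $\lambda>0$, $T$ is smooth, $T$ and $p$ lie in a
    three-dimensional subspace, and
    \begin{equation}
      \label{eq:ode}
      \lambda'^2=1-c^2-J^2/\lambda^2,\qquad \lambda''=c+J^2/\lambda^3 .
    \end{equation}
  \item[\textup{(P)}] $J=0$ and $h\neq|p|$.  Then $T$ and $p$ lie in a plane.  Either
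    $T\equiv-p$, or $T$ moves at unit speed and reverses its direction exactly at the
    zeros of~$\lambda$.  Consecutive zeros are less than $2\pi$ apart.
  \item[\textup{(S)}] $J=0$ and $h=|p|=1$.  If $L\geq2\pi$, then $T$ reaches~$p$.  If
    it does, it consists of a great-circle arc from $u$ to~$p$, then pauses at $p$ and
    full great circles, and then a great-circle arc from $p$ to~$v$.  Otherwise it is
    a single great-circle arc.  All arcs have unit speed.
  \end{itemize}
\end{lemma}
The extremals of type~(H) are the helicoidal arcs.  As in~\cite{mittenhuber,moser},
three dimensions suffice:
\begin{lemma}
  \label{lem:three}
  An $L$-feasible triple is realized by a path of length $L$ in every space of
  dimension at least three that contains it.
\end{lemma}
\begin{proof}
  Minimize the Lipschitz constant at length~$L$.  The minimizer is constant or a
  rescaled extremal.  For type~(S), rotate the full circles about $p$ into a
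  three-dimensional space containing the first and the last arc.  Now the path is
  three-dimensional in all cases, and an isometry fixing the triple moves it into the
  given space.
\end{proof}
In particular, by the Arzel\`a--Ascoli theorem, feasibility is a closed condition on
$(L,u,v,x)$.

\paragraph{The second variation.}
With an extremal we associate the operator $\cL z=-(\lambda z')'-\mu z$ and the
following form on Lipschitz functions:
\[
  Q(w,z)=\int\big(\lambda w'z'-\mu wz\big),\qquad Q(z)=Q(z,z).
\]
For vector functions we sum over the coordinates.  By~\eqref{eq:extremal} we have
$\cL T=p$, and $Q(w,z)=\int z\,\cL w+[\lambda w'z]$ whenever $\lambda w'$ is Lipschitz.
Let $H_0$ be the space of Lipschitz functions that vanish at both ends and have
integral zero.  Call an interval \emph{negative} if $Q(z)<0$ for some $z$ that vanishes
outside its interior.
\begin{lemma}
  \label{lem:Q}
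  \textup{(a)} If $Q\geq0$ on $H_0$, there are no two non-overlapping negative
  intervals.\\
  \textup{(b)} If $Q\geq0$ on $H_0$, every path $T^*$ with the same length and triple
  as $T$ satisfies
  \[
    Q(T^*-T)=\int\lambda\big(|{T^*}'|^2-1\big)=0 .
  \]
  So the triple is not strictly $L$-feasible, unless $T$ is constant.\\
  \textup{(c)} Let $|p|=1$ and $c_+=\max c\geq0$.  An interval with $c=c_+$ at both
  ends, but not throughout, is negative.
\end{lemma}
\begin{proof}
  (a) A nontrivial combination of the two functions would lie in~$H_0$.

  (b) The coordinates of $T^*-T$ lie in $H_0$, so $Q(T,T^*-T)=0$.  Since $|T^*|=|T|$,
  we get $0\leq Q(T^*-T)=Q(T^*)-Q(T)=\int\lambda(|{T^*}'|^2-1)\leq0$.  If
  $\lambda\equiv0$, then $p=hT$ and $T$ is constant.

  (c) Take $z=c_+-c$ on the interval, so that $Q(z)=-\int z(1+c_+\mu)$.  Since
  $\mu=h-2c$ and $h\geq c_+$, we have $1+c_+\mu\geq1-c_+^2+2c_+z$, which is positive
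  where $z>0$.
\end{proof}

\section{The overall proof}
\label{sec:overall}

Fix $n\geq3$.  Let $U(d)$ be the least number such that every triple with $|x|\leq d$
is $L$-feasible for every $L\geq U(d)$.  It is finite by Lemma~\ref{lem:mix}(a), as a
planar triple has a planar path of bounded length, to which we can append a full circle
with pauses.  Lemma~\ref{lem:three} gives $d+\dub_n(d)\leq U(d)$.

\paragraph{Lower bounds.}
In Section~\ref{sec:lower} we give, for every $d$, a planar triple with $|x|=d$ that
requires length at least $M(d)$, and more than $M(d)$ if $0<d\leq\pi/3$
(Lemma~\ref{lem:lower}).

\paragraph{Critical arcs.}
A \emph{critical arc with chord $d>0$} is an extremal
$T=(T_1,T_2,T_3):[-\tau,\tau]\to S^2$ of type~(H) such that
\begin{itemize}
\item $p=(p_1,0,p_3)$ with $p_1,p_3>0$;
\item $T_1$ and $T_3$ are even, $T_2$ is odd, and $T_2>0$ on $(0,\tau]$;
\item $T(\tau)=(\cos\alpha,\sin\alpha,0)$ with $0<\alpha<\pi/2$, $T'(\tau)=-e_3$, and
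  $\int T=de_1$.
\end{itemize}
Its triple is $\Sigma(\alpha,a)$ with $a=d/(2\cos\alpha)$.  So the triple is planar, but
at both ends the path bends perpendicularly to that plane.  We call the arc \emph{long}
if $2\tau>M(d)$.

The core of the proof is that if $U(d)>M(d)$, then there is a critical arc with chord
$d$ and length $U(d)$ (Lemma~\ref{lem:exists}).  Conversely, every long critical arc is
a shortest path (Lemma~\ref{lem:shortest}).
\begin{proposition}
  \label{prop:value}
  We have $d+\dub_n(d)=U(d)$, and the supremum is attained by a planar triple.  If
  $d>0$ and $\dub_n(d)>2\pi$, it is attained by a long critical arc.
\end{proposition}
\begin{proof}
  If $U(d)=M(d)$, use Lemma~\ref{lem:lower}.  If $U(d)>M(d)$, use
  Lemmas~\ref{lem:exists} and~\ref{lem:shortest}.  When $d>0$ and $\dub_n(d)>2\pi$ we
  are in the second case: for $d\leq\pi/3$ by Lemma~\ref{lem:lower}, and otherwise
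  because $M(d)=d+2\pi$.
\end{proof}
Since the worst triple is planar, it follows that $\dub_n\leq\dub_2$.

\paragraph{Monotonicity.}
A long critical arc also gives lower bounds at slightly smaller distances
(Lemma~\ref{lem:slope}).
\begin{proposition}
  \label{prop:monotone}
  The function $\dub_n$ is continuous, and $\dub_n(0)=7\pi/3$.  There is a
  $d_3\in(\pi/3,\pi-2]$ such that $\dub_n$ decreases strictly on $[0,d_3]$ and equals
  $2\pi$ on $[d_3,\infty)$.
\end{proposition}
\begin{proof}
  For $k\geq1$ we have $U(d)\leq U(kd)\leq kU(d)$ by scaling.  Also
  $7\pi/3\leq U(d)\leq d+\dub_2(d)\leq d+7\pi/3$ by~\cite{kc}.  This gives continuity
  and the value at~$0$.

  If $d>0$ and $\dub_n(d)>2\pi$, then $\dub_n(d-s)>\dub_n(d)$ for all small $s>0$, by
  Proposition~\ref{prop:value} and Lemma~\ref{lem:slope}.  So if $d'<d''$ and
  $\dub_n(d'')>2\pi$, the maximum of $\dub_n$ on $[d',d'']$ is attained only at~$d'$.
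  Hence $\{d\mid\dub_n(d)>2\pi\}$ is an interval $[0,d_3)$ on which $\dub_n$ decreases
  strictly.  It contains $\pi/3$ by Lemma~\ref{lem:lower}, and it does not contain
  $\pi-2$ by Lemma~\ref{lem:threshold}.
\end{proof}

\paragraph{Comparison with the plane.}
Leaving the plane strictly helps below the planar threshold.
\begin{proposition}
  \label{prop:plane}
  For $0<d<\ds$ we have $\dub_n(d)<\dub_2(d)$.
\end{proposition}
\begin{proof}
  For $d\geq d_3$ this holds because $\dub_2(d)>2\pi$.  For $d<d_3$, let $T$ be the
  critical arc of Proposition~\ref{prop:value}.  If $\dub_n(d)=\dub_2(d)$, there is a
  planar path $T^*$ with the same length and triple.  By Lemmas~\ref{lem:certificate}
  and~\ref{lem:Q}(b), we have $|{T^*}'|=1$ a.e., and each coordinate $z$ of $T^*-T$
  minimizes $Q$ on~$H_0$.  So $\cL z$ is constant, and $T^*$ is smooth.  The path $T^*$
  therefore runs along a single unit circle, and $|x|=|u-v|$.  This contradicts
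  Lemma~\ref{lem:shortest}.
\end{proof}

\paragraph{The length of a critical arc.}
For $d>0$ and angles $\alpha,\omega\in(0,\pi/2)$, put
\begin{equation}
  \label{eq:param}
  \lambda_0=\frac{d\cos\omega}{2\cos\alpha},\qquad
  h=\lambda_0+\sin\omega\cos\alpha,\qquad J=\lambda_0\sin\omega\sin\alpha .
\end{equation}
The function $G(\lambda)=1-(h-\lambda)^2-J^2/\lambda^2$ is strictly concave for
$\lambda>0$, and $G(\lambda_0)=\cos^2\omega>0$.  So it has two positive zeros
$\lambda_-<\lambda_0<\lambda_+$.  Define
\[
  I[f]=\int_{\lambda_-}^{\lambda_+}\frac{f(\lambda)\,d\lambda}{\sqrt{G(\lambda)}}
      +\int_{\lambda_-}^{\lambda_0}\frac{f(\lambda)\,d\lambda}{\sqrt{G(\lambda)}} .
\]
Let $E(d)$ be the supremum of $2I[1]$ over the solutions $(\alpha,\omega)$ of
\begin{equation}
  \label{eq:system}
  I[h-\lambda]=\frac d2\sin\omega,\qquad
  I\Big[\frac{J}{\lambda(1-(h-\lambda)^2)}\Big]
  =\frac\pi2+\arctan(\cos\omega\cot\alpha),
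\end{equation}
with $E(d)=0$ if there are none.  Every solution gives a critical arc with chord $d$ and
length $2I[1]$, and every long critical arc arises in this way
(Lemma~\ref{lem:explicit}).  A critical arc is a shortest path or has length at most
$M(d)$.  So $E(d)\leq d+\dub_n(d)$, and Proposition~\ref{prop:value} gives equality for
$0<d<d_3$.

\paragraph{Main result.}
Together, these statements prove the following theorem.
\begin{theorem}
  \label{thm:main}
  For every $n\geq3$ we have $\dub_n(0)=7\pi/3$ and
  \[
    \dub_n(d)=\max\{2\pi,\ E(d)-d\}\qquad\text{for }d>0 .
  \]
  Moreover:
  \begin{enumerate}
  \item The function $\dub_n$ is continuous.  It decreases strictly on $[0,d_3]$ and
    equals $2\pi$ for $d\geq d_3$, where $\pi/3<d_3\leq\pi-2$.
  \item The supremum defining $\dub_n(d)$ is attained for every $d$, by a coplanar pair
    of configurations.  For $0<d<d_3$ it is attained by a critical arc.
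  \item $\dub_n(d)\leq\dub_2(d)$, with equality if and only if $d=0$ or $d\geq\ds$.
  \item Any two configurations in $\R^n$ at distance at most $d$ are joined by a path of
    length $L$, for every $L\geq d+\dub_n(d)$.
  \end{enumerate}
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

The first example below, and the second for $d=0$, are those used in the plane
in~\cite{kc}.
\begin{lemma}
  \label{lem:lower}
  In every dimension, the triple $(-e_1,-e_1,de_1)$ with $d>0$ requires length at least
  $d+2\pi$.  The triple $\Sigma(\alpha,\sqrt3/2)$ with $d=\sqrt3\cos\alpha\leq\pi/3$
  requires length at least $7\pi/3$, and more if $d>0$.
\end{lemma}
\begin{proof}
  For the first triple, $\angle(T(t),e_1)\geq\pi-\min\{t,L-t\}$.  If $L\leq2\pi$, this
  gives $d\leq-2\sin(L/2)\leq0$.  So $L>2\pi$, and then it gives $d\leq L-2\pi$.

  Let $T:[-\tau,\tau]\to S^{N-1}$ realize the second triple, with $\tau\leq7\pi/6$.  Put
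  $m=-T(0)$.  For $0\leq t\leq\tau$ let $\Th_\pm(t)=\angle(T(\pm t),m)$, and define
  $\Th\in[0,\pi]$ by $\cos\Th=(\cos\Th_++\cos\Th_-)/2$.  By concavity of
  $s\mapsto\sqrt{1-s^2}$,
  \begin{equation}
    \label{eq:jensen}
    |(\cos\Th)'|\leq(\sin\Th_++\sin\Th_-)/2\leq\sin\Th ,
  \end{equation}
  so $\Th$ is $1$-Lipschitz.  We have $\Th(0)=\pi$.  Write $\Th(\tau)=\pi/2+2y$.  Then
  $|\sin2y|\leq\cos\alpha<0.61$, and the relation $x=\frac{\sqrt3}2(u+v)$ gives
  $\int_0^\tau\cos\Th=-\frac{\sqrt3}2\sin2y$.

  We have $\Th(t)\geq\max\{\pi-t,\ \Th(\tau)-\tau+t\}$.  The minimum of the right-hand
  side is $\phi=(\pi+\Th(\tau)-\tau)/2$, which lies in
  $[\pi/6+y,\ \pi/2+2y]\subset(0,\pi)$.  Integrating gives
  $\int_0^\tau\cos\Th\leq\cos2y-2\sin\phi$, that is,
  \[
    2\sin\phi-\cos2y-\tfrac{\sqrt3}2\sin2y\leq0 .
  \]
  The left-hand side is concave in~$\phi$.  It is positive at $\phi=\pi/2+2y$, and at
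  $\phi=\pi/6+y$ it equals $(1-\cos y)(1+2\cos y+\sqrt3\sin y)$, which is positive for
  $y\neq0$.  Hence $y=0$, $\phi=\pi/6$ and $\tau=7\pi/6$, and $\Th$ equals its lower
  bound.

  Equality then holds in~\eqref{eq:jensen}.  So $\Th_+=\Th_-=\Th$, and since $|\Th'|=1$,
  each half of $T$ stays on one meridian from $-m$ to~$m$.  It follows that
  $x=(u+v)\int_0^\tau\sin\Th=(1+\sqrt3)(u+v)$.  This is possible only if $d=0$.
\end{proof}

\section{The worst case is a critical arc}
\label{sec:exists}

As $L$ increases to $U(d)$, we follow the planar triple that is farthest from being
feasible.  The limit is described by the next lemma, which is proved in the appendix.
Here $\Pi$ is the orthogonal projection onto $\R^2\subset\R^5$.
\begin{lemma}
  \label{lem:limit}
  For $d>0$ there is an extremal in $\R^5$ of length $L=U(d)$, whose triple lies in
  $\R^2$ and has $|x|\leq d$, such that
  \begin{itemize}
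  \item $Q\geq0$ on $H_0$;
  \item $\Pi q(0)=\Pi q(L)=0$;
  \item $\Pi p=\nu x$, where $\nu\geq0$, and $\nu=0$ if $|x|<d$.
  \end{itemize}
\end{lemma}

\begin{lemma}
  \label{lem:exists}
  If $U(d)>M(d)$, there is a critical arc with chord $d$ and length $U(d)$.
\end{lemma}
\begin{proof}
  We have $d>0$ by Lemma~\ref{lem:mix}(b).  Take the extremal of
  Lemma~\ref{lem:limit}.  It is not constant, as $L>d$.  By Lemmas~\ref{lem:Q}(b)
  and~\ref{lem:collinear} its triple is not collinear, so $u,v,x$ span~$\R^2$.  Also
  $hL=\int\lambda+p\cdot x>0$, so $h>0$.

  \emph{Type~\textup{(P)} is impossible.}  The plane of the path would be $\R^2$, so
  $q(0)=q(L)=0$, and in particular $p\neq0$.  As $L>2\pi$, the function $\lambda$ has a
  third zero.  Lemma~\ref{lem:Q}(c) with $c_+=h$ gives two negative intervals,
  contradicting Lemma~\ref{lem:Q}(a).

  \emph{Type~\textup{(S)} is impossible.}  Here $p\in\spn(u,q(0))$, so $\Pi p$ is a
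  multiple of~$u$.  Likewise it is a multiple of $v$, and it is a multiple of~$x$.
  Hence $\Pi p=0$, and $p\perp u,v,x$.  The first and the last arc thus have length
  $\pi/2$ or $3\pi/2$, and contribute $+1$ or $-1$, respectively, to $p\cdot x=0$.  Full
  circles contribute zero and pauses a positive amount.  So one end arc has length
  $3\pi/2$.  As $L>2\pi$, either the other one has this length too, or there is a full
  circle.  In both cases we find two non-overlapping arcs of length $3\pi/2$ with an
  endpoint at~$p$.

  Parameterize such an arc by the time $s$ from that endpoint, so that
  $\lambda=1-\cos s$ and $\cL\sin s=0$.  Let $z_0=\sin s$ on $[0,\pi]$ and $z_0=0$
  elsewhere.  Then $Q(z_0)=0$ and $Q(z_0,z)=-2z(\pi)$.  Adding a small bump at $s=\pi$
  to $z_0$ shows that the arc is negative.  This again contradicts
  Lemma~\ref{lem:Q}(a).

  \emph{Coordinates.}  So the type is~(H), and $T$ and $p$ lie in $\R^2\oplus\R e_3$.
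  We may assume $T'(0)=e_3$ and $T'(L)=\varepsilon e_3$ with $\varepsilon=\pm1$.  Since
  $J>0$, we have $\Pi p\neq0$, and therefore $|x|=d$.  Choose $e_1=x/d$, so that
  $p=(p_1,0,p_3)$ with $p_1>0$.  The quantity $\det(T,q,p)$ is a nonzero constant, and
  $(\lambda(T_1T_3'-T_3T_1'))'=p_1T_3-p_3T_1$.  This gives
  \begin{equation}
    \label{eq:conserved}
    \lambda(0)u_2=\varepsilon\lambda(L)v_2\neq0,\qquad
    p_3d=\lambda(0)u_1-\varepsilon\lambda(L)v_1 .
  \end{equation}

  \emph{The function $T_2$ has exactly one zero.}  Consider the form
  \begin{equation}
    \label{eq:Qtilde}
    \tilde Q(z)=Q(z)-\frac{p_1}{d}\Big(\int z\Big)^2 .
  \end{equation}
  As $T_1'$ and $T_2'$ vanish at both ends, $T_1$ and $T_2$ lie in the kernel
  of~$\tilde Q$.  Hence $Q\geq\tilde Q\geq0$ on $H=H_0+\spn(T_1,T_2)$.  Because $u,v,x$
  span a plane, $H$ has codimension one.  So $\cL$ with Neumann boundary conditions has
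  at most one negative eigenvalue.  Now $T_2$ is a Neumann eigenfunction with eigenvalue
  zero, and by Sturm's oscillation theorem it has at most one zero.  Since $\int T_2=0$,
  it changes sign exactly once.  By~\eqref{eq:conserved}, $\varepsilon=-1$.

  \emph{We have $p_3>0$.}  The function $T_3$ vanishes at both ends, is positive near
  them, and has integral zero.  So there are two disjoint maximal intervals on which
  $T_3>0$.  If $z$ is the restriction of $T_3$ to one of them, then $Q(z)=p_3\int z$.
  Thus $p_3<0$ contradicts Lemma~\ref{lem:Q}(a).  If $p_3=0$, then $T_3$ solves
  $\cL z=0$ and has at least four zeros.  By Sturm's separation theorem $T_2$ would have
  at least three.

  \emph{Symmetry.}  Choose the sign of $e_2$ so that $u=(\cos\alpha,-\sin\alpha,0)$ and
  $v=(\cos\beta,\sin\beta,0)$ with $\alpha,\beta\in(0,\pi)$.  By~\eqref{eq:conserved},
  \[
    (h-p_1\cos\alpha)\sin\alpha=(h-p_1\cos\beta)\sin\beta
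    \qquad\text{and}\qquad\cot\alpha+\cot\beta>0 .
  \]
  The inequality means $\alpha+\beta<\pi$.  So if $\alpha<\beta$, both factors on the
  left of the equation are smaller than those on the right.  The case $\beta<\alpha$ is
  excluded in the same way, and $\alpha=\beta<\pi/2$.  Finally, the mirror image of
  $T(L-t)$ in $e_2^\perp$ solves~\eqref{eq:extremal} with the same initial values
  as~$T$, so it equals~$T$.  After shifting time by $L/2$, the path is a critical arc.
\end{proof}

\section{Long critical arcs are shortest paths}
\label{sec:shortest}

For a critical arc we write $L=2\tau$, $r=d/2=a\cos\alpha$, and
$\lambda_0=\lambda(\tau)$.  Evaluating at $t=\tau$ and using the second equation
in~\eqref{eq:conserved}, we get
\begin{equation}
  \label{eq:end}
  \lambda_0=ap_3,\qquad h=\lambda_0+p_1\cos\alpha,\qquad J=\lambda_0p_1\sin\alpha,
  \qquad\lambda'(\tau)=p_3 .
\end{equation}
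We first compare a critical arc with other paths of the same length.
\begin{lemma}
  \label{lem:certificate}
  A critical arc has $Q\geq0$ on $H_0$.  If a path $T^*$ of length $L$ has Lipschitz
  constant $\kappa$ and its triple satisfies $x^*=a(u^*+v^*)$, then
  \begin{equation}
    \label{eq:certificate}
    (\kappa^2-1)(hL-p_1d)\geq\frac{p_1}{d}\big(|x^*|^2-d^2\big).
  \end{equation}
\end{lemma}
\begin{proof}
  The Neumann solution $T_2$ of $\cL z=0$ has one zero.  By the oscillation theorem, $Q$
  is not negative definite on any two-dimensional space.  We have
  $Q(T_3,z)=p_3\big(\int z-az(-\tau)-az(\tau)\big)$.  Let $H$ be the hyperplane on which
  this vanishes.  It contains $T_3$, and it equals $H_0+\spn(T_1,T_2)$.

  Suppose $Q(z)<0$ for some $z\in H$.  Choose $w\notin H$, and subtract a multiple of
  $z$ so that $Q(w,z)=0$.  As $Q(T_3)=0\neq Q(T_3,w)$, the span of $T_3$ and $w$
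  contains a function with negative~$Q$.  This function is $Q$-orthogonal to~$z$, a
  contradiction.  So $Q\geq0$ on $H\supset H_0$.

  Since $T_1$ and $T_2$ lie in the kernel of the form~\eqref{eq:Qtilde}, we also have
  $\tilde Q\geq0$ on~$H$.  The coordinates of $T^*$ lie in $H$, and so
  $0\leq\tilde Q(T^*)\leq\kappa^2\int\lambda-\int\mu-p_1|x^*|^2/d$.  Now substitute
  $\int\lambda=hL-p_1d$ and $\int\mu=\int\lambda-p_1d$.
\end{proof}

By~\eqref{eq:ode}, $\lambda$ oscillates periodically between two values
$\lambda_-<\lambda_+$ and is symmetric about each of its extrema.  Let $2P$ be its
period.
\begin{lemma}
  \label{lem:shape}
  A long critical arc has $\lambda(0)=\lambda_+$, $P<\tau<2P$, $\tau<3\pi/2$, and
  $h>p_1$.
\end{lemma}
\begin{proof}
  The derivative $\lambda'$ solves $y''+(1+3J^2/\lambda^4)y=0$, so $P<\pi<\tau$ by
  Sturm's comparison theorem.  As $c(\tau)>0$, parts (a) and~(c) of Lemma~\ref{lem:Q}
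  show that $\lambda$ takes the value $\lambda_-$ at most twice on $[-\tau,\tau]$.
  Since $\lambda$ is even, $\lambda(0)=\lambda_\pm$.  If $\lambda(0)=\lambda_-$, then
  $\lambda'(\tau)>0$ forces $\tau>2P$, and the value is taken three times.  So
  $\lambda(0)=\lambda_+$ and $\tau<3P$, and $\lambda'(\tau)>0$ gives $\tau<2P$.  On
  $[P,\tau]$ we have $c>0$ and $c''<-c$, and $c'(P)=0$.  Hence $\tau-P<\pi/2$.

  Put $f=J^2/\lambda^3$.  Integrating $\lambda''=c+f$ over $[P,\tau]$ and over
  $[0,\tau]$ gives
  \[
    \int_P^\tau(c+f)=p_3=p_1r+\int_0^\tau f>2\int_P^\tau f ,
  \]
  where we used the symmetry about~$P$.  So $f<c<h$ at some point of $[P,\tau]$.  There
  $\lambda\leq\lambda_0$, and~\eqref{eq:end} yields
  $p_1^2\sin^2\alpha<h\lambda_0=h(h-p_1\cos\alpha)$.  If $h\leq p_1$, the right-hand
  side would be at most $p_1^2(1-\cos\alpha)\leq p_1^2\sin^2\alpha$.
\end{proof}

\begin{lemma}
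  \label{lem:slope}
  If a long critical arc has chord $d$ and length $L$, then $U(d-s)>L-s$ for all small
  $s>0$.
\end{lemma}
\begin{proof}
  Let $\kappa=1-s/L$.  For small $s$ there is a triple $\Sigma(\alpha',\kappa a)$ with
  $|x|=d-s$.  If it were $(L-s)$-feasible, scaling by $1/\kappa$ would give a path
  satisfying~\eqref{eq:certificate} with $|x^*|=(d-s)/\kappa$.  But the left-hand side
  of~\eqref{eq:certificate} minus its right-hand side is then $2s(p_1-h)+O(s^2)$, which
  is negative by Lemma~\ref{lem:shape}.
\end{proof}

The feasible lengths of a triple need not form an interval, so
Lemma~\ref{lem:certificate} alone does not exclude a much shorter path.  The next lemma
gives a condition under which there is no gap.
\begin{lemma}
  \label{lem:nogap}
  An $L_1$-feasible triple with $|x|<|u-v|$ is strictly $L_2$-feasible for every
  $L_2>L_1$.
\end{lemma}
\begin{proof}
  We first show that every extremal with $h\leq0$ has $|x|\geq|u-v|$.  If its length $L$
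  is at most $\pi$, this is the classical chord estimate
  $|x|\geq T(L/2)\cdot x\geq2\sin(L/2)\geq|u-v|$.

  Let $L>\pi$.  We have $|p|=1$, and $C=-c$ satisfies $C\geq\lambda\geq0$.  We claim that
  $s=C^2$ satisfies $s''+4s\geq2$ as a distribution.  For type~(H),
  Equation~\eqref{eq:ode} gives $s''+4s=2+2J^2(C-\lambda)/\lambda^3$.  For type~(P),
  either $s\equiv1$, or equality holds between the zeros of~$\lambda$ and $s'$ can only
  jump upwards at these zeros.

  Let $s_0=\frac12+k\cos2(t-t_0)$ have the same value and right derivative as $s$ at
  $t=\pi/2$.  Then $s\geq s_0$ on $[0,\pi]$, by variation of constants, since
  $\sin2t\geq0$ on $[0,\pi/2]$.  From $C'^2\leq1-C^2$ we get
  $k^2=(s-\frac12)^2+C^2C'^2\leq\frac14$, evaluated at $t=\pi/2$.  The integral
  $\int_0^\pi\sqrt{s_0}$ is an even concave function of~$k$, so it is smallest at
  $|k|=\frac12$.  Therefore
  \[
    |x|\geq\int_0^LC\geq\int_0^\pi|\cos t|\,dt=2\geq|u-v| .
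  \]

  Now minimize the Lipschitz constant $\kappa$ over the paths in $\R^3$ with the given
  triple and with length in $[L_1,L_2]$.  We have $0<\kappa\leq1$, as $u\neq v$.  By
  Lemma~\ref{lem:pmp}, a minimizer of length less than $L_2$ would give an extremal with
  $h\leq0$ and triple $(u,v,\kappa x)$, which we have just excluded.  So all minimizers
  have length~$L_2$.  The path of length $L_1$ is not one of them, and so $\kappa<1$.
\end{proof}

To verify the condition $|x|<|u-v|$ for long critical arcs, we compare them with
non-planar paths made of four circular arcs.  The construction is in the appendix.
\begin{lemma}
  \label{lem:fourarcs}
  Let $a=\tan\xi$ with $0<\xi<\pi/2$.  If $\theta\geq\max\{\pi/6,\sin\xi\}$ and
  $a\cos\alpha\leq\min\{\theta,\pi/2\}$, then $\Sigma(\alpha,a)$ is
  $(2\pi+2\theta)$-feasible.
\end{lemma}

\begin{lemma}
  \label{lem:shortest}
  A long critical arc with $a=\tan\xi$ satisfies $r<\sin\xi<\sin\alpha$, and hence
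  $|x|<|u-v|$.  It is a shortest path in every $\R^n$ with $n\geq3$.
\end{lemma}
\begin{proof}
  By Lemmas~\ref{lem:certificate} and~\ref{lem:Q}(b), its triple is not strictly
  $L$-feasible.  Let $\theta=\tau-\pi$.  Then $\max\{\pi/6,r\}<\theta<\pi/2$, since the
  arc is long and by Lemma~\ref{lem:shape}.  If $\theta>\sin\xi$, then
  Lemma~\ref{lem:fourarcs} would make $\Sigma(\alpha,ka)$ $kL$-feasible for $k$ slightly
  less than one, contradicting~\eqref{eq:scale}.  So
  $\tan\xi\cos\alpha=r<\theta\leq\sin\xi$, which implies $\alpha>\xi$.  Thus
  $|x|=2r<2\sin\alpha=|u-v|$, and Lemma~\ref{lem:nogap} excludes a shorter path.
\end{proof}

The same construction gives our upper bound on $d_3$.  This calculation is also in the
appendix.
\begin{lemma}
  \label{lem:threshold}
  There is no long critical arc with chord $\pi-2$.
\end{lemma}

\section{Explicit expressions for critical arcs}
\label{sec:explicit}

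\begin{lemma}
  \label{lem:explicit}
  Every solution of~\eqref{eq:system} gives a critical arc with chord $d$ and length
  $2I[1]$.  Every long critical arc arises in this way.
\end{lemma}
\begin{proof}
  Write $p=(\sin\omega,0,\cos\omega)$, so that~\eqref{eq:end} agrees
  with~\eqref{eq:param}.  Given $d,\alpha,\omega$, let $\tau=I[1]$, and
  solve~\eqref{eq:extremal} with $T(\tau)=(\cos\alpha,\sin\alpha,0)$ and
  $q(\tau)=-\lambda_0e_3$.  The solution exists for all times, since $|q|\geq J>0$.
  By~\eqref{eq:ode} we have $\lambda'^2=G(\lambda)$, and $\lambda'(\tau)>0$.  So on
  $[0,\tau]$ the function $\lambda$ falls from $\lambda_+$ to $\lambda_-$ and then rises
  to~$\lambda_0$, and $\int_0^\tau f(\lambda)\,dt=I[f]$ for every continuous~$f$.  By
  Lemma~\ref{lem:shape}, every long critical arc is such a solution.  It remains to show
  that such a solution is a critical arc if and only if~\eqref{eq:system} holds.

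  Let $m=(-p_3,0,p_1)$ and $N=m\cdot T$.  Write
  $(N,T_2)=\sqrt{1-c^2}\,(\cos\varphi,\sin\varphi)$, with $\varphi$ continuous and
  $\varphi(\tau)=\pi/2+\arctan(\cos\omega\cot\alpha)$.  Since $\cL N=\cL T_2=0$, the
  Wronskian $\lambda(NT_2'-T_2N')=\lambda(1-c^2)\varphi'$ is constant, and its value at
  $\tau$ is~$J$.  So $\varphi$ is increasing, and~\eqref{eq:system} says that
  \[
    \int_0^\tau c=p_1r\qquad\text{and}\qquad\varphi(0)=0 .
  \]
  A critical arc satisfies both conditions.

  Conversely, assume that they hold.  Then $T_2(0)=0$ and $T_2>0$ on $(0,\tau]$.  As
  $T'(0)$ is orthogonal to $p$ and to $T(0)$, it equals~$e_2$.  The required symmetry
  now follows from uniqueness of the solution.  Integrating $(\lambda(cN'-Nc'))'=N$
  gives $\int_0^\tau N=-\lambda_0\cos\alpha=-p_3r$.  Hence
  $\int_{-\tau}^{\tau}T=d(p_1p-p_3m)=de_1$.
\end{proof}

\appendix
\section{Appendix}

\paragraph{Proof of Lemma~\ref{lem:types}}
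\begin{proof}
  The product $q\wedge T\wedge p$ is constant, because $q'\in\spn(p,T)$ and
  $q\wedge T'=0$.  Where $\lambda>0$, Equation~\eqref{eq:extremal} is a smooth
  differential equation for $(T,q)$, and its solution stays in the span of $p$ and the
  initial values.

  If $J>0$, then $\lambda\geq J$.  Expanding $|p|^2=1$ in the frame $T,T',T\times T'$
  gives the first equation in~\eqref{eq:ode}.  The second follows from it and from
  $(\lambda c')'=-1-\mu c$.

  Let $J=0$.  On each interval where $\lambda>0$, the point $T$ moves at unit speed along
  a great circle whose plane contains~$p$.  For $h>|p|$ there is one such interval.  For
  $h=|p|$, we have $\lambda=0$ exactly when $T=p$, which gives~(S).  For $h=-|p|$, the
  condition $\lambda\geq0$ forces $T\equiv-p$, and $h<-|p|$ is impossible.  For
  $|h|<|p|$, we have $q'=hT-p\neq0$ at each zero of~$q$.  So the zeros are isolated, and
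  $T'=q/|q|$ reverses there.  Consecutive zeros are $2\pi-2\arccos h$ apart.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:limit}}
\begin{proof}
  Let $\Gamma$ be the compact set of triples $g=(u,v,y)$ in $\R^2$ with $|y|\leq d$.  By
  Lemma~\ref{lem:mix}(a), there are lengths $L<U(d)$ arbitrarily close to $U(d)$ for
  which some $g\in\Gamma$ is not $L$-feasible.  Fix such an~$L$, and put
  \[
    F(T,g)=|T(0)-u|^2+|T(L)-v|^2+\Big|\int T-y\Big|^2,\qquad\Phi(g)=\min_TF(T,g),
  \]
  where $T$ ranges over the paths of length $L$ in~$\R^5$.  Allowing more dimensions does
  not lower the minimum, by Lemma~\ref{lem:three}, since $\R^2$ and a triple span at most
  five dimensions.  Let $g$ maximize $\Phi$ on~$\Gamma$.  Then $\Phi(g)>0$.  Truncating
  paths of length $U(d)$ shows that $\Phi(g)\to0$ as $L\to U(d)$.

  \emph{Choice of a minimizer.}  Let $\mathcal Y$ be the set of projections to $\R^2$ of
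  the triples of the minimizers of $F(\cdot,g)$.  This set is compact.  It is also
  convex: mix two minimizers, embed $\R^2$ by $w\mapsto(\sqrt{1-s}\,w,\sqrt s\,w)$, and
  return to $\R^5$ by Lemma~\ref{lem:three}.  By Danskin's formula~\cite{danskin}, the
  derivative of $\Phi$ at $g$ in direction $\dot g$ is
  $2\min_{Y\in\mathcal Y}\langle g-Y,\dot g\rangle$.  It is at most zero for all $\dot g$
  in the tangent cone of~$\Gamma$, which is closed and convex.  By the separation
  theorem, $g-\mathcal Y$ meets the polar cone.  So some minimizer $T$ satisfies
  \begin{equation}
    \label{eq:normal}
    \Pi T(0)\in\R u,\qquad\Pi T(L)\in\R v,\qquad\Pi p=\nu y,
    \qquad\text{where }p:=y-\int T,
  \end{equation}
  with $\nu\geq0$, and $\nu=0$ if $|y|<d$.

  \emph{First variation.}  Write $T'=\Omega T$ with $\Omega=T'T^\top-TT'^\top$.  Let
  $\psi$ solve $\psi'=\Omega\psi-p$ with $\psi(L)=v-T(L)$.  When $T(0)$ and $\Omega$ are
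  varied,
  \begin{equation}
    \label{eq:variation}
    \tfrac12\delta F=(T(0)-u-\psi(0))\cdot\delta T(0)-\int\psi\cdot\delta\Omega\,T .
  \end{equation}
  Let $q=\psi-(\psi\cdot T)T$ and $\lambda=|q|$.  All skew matrices of norm at most one
  are admissible, so minimality gives $q=\lambda T'$ a.e., and
  \begin{equation}
    \label{eq:transversal}
    q(0)=-u+(u\cdot T(0))T(0),\qquad q(L)=v-(v\cdot T(L))T(L).
  \end{equation}
  From $(\psi\cdot T)'=-p\cdot T$ we get $q'=-p-(\lambda-p\cdot T)T$.  Thus
  $\lambda'=-p\cdot T'$ where $\lambda>0$.  Almost everywhere on $\{\lambda=0\}$ we have
  $q'=0$, so $p$ is a multiple of $T$ there, and the same equation holds.  Hence
  $h=\lambda+p\cdot T$ is constant, and~\eqref{eq:extremal} holds.

  If $p=0$ and $h=0$, then $q=0$, so $T(0)=\pm u$ and $T(L)=\pm v$.  Then $\Phi(g)$ is
  zero or at least four.  So $(p,h)\neq0$ for $L$ close to $U(d)$.

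  \emph{Second variation.}  For $z\in H_0$ and small $\epsilon$, let $S$ solve
  $S'=k\Omega S$ with $S(0)=T(0)$, where
  \[
    k=\frac{\sqrt{1-\epsilon^2z^2-\epsilon^2z'^2}}{1-\epsilon^2z^2}
     =1-\frac{\epsilon^2}2(z'^2-z^2)+O(\epsilon^4).
  \]
  Then $T_\epsilon=(\sqrt{1-\epsilon^2z^2}\,S,\ \epsilon z)$ is a path in~$\R^6$, and its
  last coordinate does not contribute to~$F$.  By~\eqref{eq:variation}, replacing $T$ by
  $S$ changes $F$ by $\epsilon^2\int\lambda(z'^2-z^2)$.  The factor
  $\sqrt{1-\epsilon^2z^2}$ adds $\epsilon^2\int(p\cdot T)z^2$.  Both statements hold up
  to $O(\epsilon^4)$.  So
  $0\leq F(T_\epsilon,g)-F(T,g)=\epsilon^2Q(z)+O(\epsilon^4)$, and $Q(z)\geq0$.

  \emph{The limit.}  Scale $(p,h,q)$ so that $|p|^2+h^2=1$, rescale time to a common
  interval, and let $L\to U(d)$.  Along a subsequence, $g$, $p$ and $h$ converge, $T$,
  $q$ and $q'$ converge uniformly, and $T'$ converges weakly.  The limit is an extremal
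  with $Q\geq0$ on~$H_0$.  Its triple is the limit of $g$, because $\Phi(g)\to0$.  The
  condition on $\Pi p$ follows from~\eqref{eq:normal}, as $d>0$.  By~\eqref{eq:normal}
  and~\eqref{eq:transversal} we have $\Pi q(0)\in\R u$.  In the limit also
  $q(0)\perp T(0)=u$, so $\Pi q(0)=0$.  The same argument applies to~$q(L)$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:fourarcs}}
\begin{proof}
  Consider a path on $[0,\tau]$ with triple $(A,v,X)$, and assume that $W=X-av$ is
  nonzero and orthogonal to~$A$.  Let $R$ be the reflection in $W^\perp$, and extend the
  path by $T(-t)=RT(t)$.  Since $X+RX=a(v+Rv)$, the extended path realizes
  $\Sigma(\alpha_0,a)$, where $\sin\alpha_0=|v\cdot W|/|W|$.  Let $V=v\cdot X$, and let
  $D$ be the distance from $X$ to the line $\R v$.  Then
  \begin{equation}
    \label{eq:r0}
    \tan\alpha_0=\frac{|V-a|}{D},\qquad
    r_0:=a\cos\alpha_0=\frac{aD}{\sqrt{D^2+(V-a)^2}} .
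  \end{equation}
  By Lemma~\ref{lem:mix}(c), it suffices to find such a path with $\tau=\pi+\theta$ and
  $r_0\geq a\cos\alpha$.

  Take unit vectors $B,n_1,n_2$ with $n_1,n_2\perp B$ and $n_1\cdot n_2=y$.  Let $T$ run
  along great circles from $A=-B\cos b+n_1\sin b$ through $n_1$ to~$B$, and from there to
  $v=B\cos\beta+n_2\sin\beta$.  Then $\tau=\pi+\beta-b$ and
  \[
    X=(\sin b+\sin\beta)B+(1+\cos b)n_1+(1-\cos\beta)n_2 .
  \]
  The condition $W\perp A$ becomes
  \begin{equation}
    \label{eq:perp}
    a(\cos b\cos\beta-y\sin b\sin\beta)=\cos b\sin\beta-\sin b-y\sin b\,(1-\cos\beta),
  \end{equation}
  and we have
  \begin{equation}
    \label{eq:VD}
    \begin{aligned}
      V&=\sin\beta+\sin b\cos\beta+y(1+\cos b)\sin\beta,\\
      D^2&=(1+\cos b)^2(1-y^2)
        +\big(1-\cos\beta+\sin b\sin\beta-y(1+\cos b)\cos\beta\big)^2 .
    \end{aligned}
  \end{equation}
  We will always have $|y|<1$, so $D>0$ and $W\neq0$.

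  \emph{Case $\theta\geq\xi$.}  Take $b=0$ and $\beta=\xi$.  Then~\eqref{eq:perp} holds
  for every~$y$, and equal pauses at $A=-B$ and at $B$ raise $\tau$ to $\pi+\theta$.  If
  $\sec\xi<3$, take $y=(\sec\xi-1)/2$, which gives $V=a$ and $r_0=a$.  Otherwise
  $a^2\geq8$, and we take $y=0$.  Then $D\geq2$ and $|V-a|\leq a$, so
  $r_0^{-2}\leq a^{-2}+1/4\leq3/8$ and $r_0>\pi/2$.

  \emph{Case $\sin\xi\leq\theta<\xi$.}  Take $y=0$, $0\leq b\leq\xi/2$, and
  $\beta=\xi+\arcsin(\tan b\cos\xi)\in[\xi,\pi/2)$.  Then $a\cos\beta=\sin\beta-\tan b$,
  which is~\eqref{eq:perp}.  For $b=0$ we have $\beta-b=\xi$.  For $b=\xi/2$, the number
  $s=\tan b\cos\xi=\sin\xi-\tan b$ is at most $\sin b$.  So $\arcsin s-s\leq b-\sin b$,
  and
  \[
    \beta-b=b+\arcsin s\leq\sin\xi+2b-\sin b-\tan b\leq\sin\xi .
  \]
  By continuity, some $b\in[0,\xi/2]$ has $\beta-b=\theta$.  As $a\cos\alpha<\xi$, it
  remains to show $r_0\geq\xi$.  We use $D\geq1+\cos b>\pi/2>\xi$ and the elementary
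  inequality $\tan\xi\sin\xi\geq\xi^2$.

  If $V\leq a$, then $V\geq\sin\xi$ gives
  $(a-V)^2\leq\tan\xi\,(\tan\xi-\sin\xi)\leq a^2-\xi^2$, and $r_0\geq\xi$ follows
  from~\eqref{eq:r0}.  If $V>a$, then $a\geq\sin\beta-\tan b$ gives
  $V-a\leq\sin b+\tan b\leq D\tan b$.  So $\alpha_0\leq\xi/2$, and
  $r_0^2\geq\tan^2\xi\cos^2(\xi/2)\geq\tan^2\xi\cos\xi\geq\xi^2$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:threshold}}
\begin{proof}
  Suppose there is such an arc, so that $r=\pi/2-1=0.57079\ldots$\,.  By
  Lemma~\ref{lem:shortest} it is a shortest path, and $a>r/\sqrt{1-r^2}>0.695$.  We reach
  a contradiction by realizing its triple with length at most $2\pi+2r$.

  Assume first that $\alpha\geq\pi/3$.  Let $\gamma=\pi-\arcsin((r+\sin\alpha)/2)$, which
  is less than $3\pi/4$.  Take the planar path whose tangent angle rises from $0$ to
  $\gamma$ and then falls to~$\alpha$.  It advances by $2\sin\gamma-\sin\alpha=r$ in
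  direction~$e_1$.  Extended by reflection in $\R e_1$, it realizes $\Sigma(\alpha,a)$
  with length $2(2\gamma-\alpha)<7\pi/3<2\pi+2r$.

  Now let $\alpha<\pi/3$, so that $a<2r<1.15$.  We use the path of the previous proof
  with $b=1/2$, $\beta=\pi/2-1/2$ and $y=1-w$.  It has $\tau=\pi+r$.
  Equation~\eqref{eq:perp} reads
  \[
    a=\frac{1-\sin b}{\cos b}+\frac{1-2\sin b}{w\sin b\cos b}
     =0.59319\ldots+\frac{0.09780\ldots}{w},
  \]
  and has a solution with $0<w<0.961$.  From~\eqref{eq:VD} we get
  $0<V\leq2.756-1.647w$ and $D^2\geq w(7.12-2.72w)\geq4.5w$.  By the inequality of
  arithmetic and geometric means,
  \begin{gather*}
    -1.15<V-a\leq2.163-1.647w-0.0978/w<1.37,\\
    w(a^2-r^2)\geq0.115+0.025w+0.0095/w>0.145 .
  \end{gather*}
  Hence $(a^2-r^2)D^2>0.65>r^2(V-a)^2$, which means $r_0>r$ by~\eqref{eq:r0}.  So
  $\Sigma(\alpha,a)$ is $(2\pi+2r)$-feasible by Lemma~\ref{lem:mix}(c).
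\end{proof}

\end{document}
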